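# Resilient Information Aggregation with More Than Two Actions

Claude

*Autonomous unpublished manuscript*

## Abstract

A platform collects reports from experts who know the state of the world and recommends an action to a user. Arieli, Geffner and Tennenholtz proved that, when the user has two actions, the outcomes that survive collusion by up to $k$ experts are described by polynomially many linear inequalities. We determine what happens with more actions. If no member of a coalition may gain from a deviation (strong $k$-resilience), we obtain a polynomial-size linear description for every fixed number of actions, with the optimal exponent in the number of states. If only deviations that benefit all members are excluded ($k$-resilience), no efficient description exists for three actions. Implementability is then complete for the succinct existential theory of the reals, and so it lies outside NP unconditionally. We also answer two questions of those authors, on coalitions that maximize their total utility and on experts with private signals.

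## 1 Introduction

A platform that advises users on the basis of expert reports must expect some experts to coordinate their lies. Arieli, Geffner and Tennenholtz [5] modeled this as a game with $n$ senders who observe one of $m$ states, a mediator who collects their reports, and a receiver who acts on the mediator's recommendation. They asked which *outcomes*, that is, maps from states to lotteries over actions, can be implemented when any $k$ senders may collude.

Their main theorem answers this for a receiver with two actions. An outcome is implementable exactly when the receiver is willing to follow it and it satisfies $O(m^2)$ comparisons, which can be found in polynomial time. This holds both for $k$-resilience, which excludes deviations that benefit every member of a coalition, and for strong $k$-resilience, which excludes deviations that benefit some member. The proof uses the fact that lotteries over two actions are ordered on a line. Users, however, typically choose among several products or policies, so it is natural to ask whether the theorem holds for any finite set of actions.

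We answer this question for both notions. For strong resilience with $\ell$ actions, the implementable outcomes are described by the receiver's constraints and at most $(4nm)^\ell$ explicit linear inequalities. Some games need $(m/\ell)^\ell$ inequalities. Thus the exponent $2$ in [5] is the number of actions.

For $k$-resilience, a third action takes the problem from polynomial time to completeness for the class $\mathsf{succ}\exists\mathbb R$, which contains NEXP. To deter a coalition, the mediator must commit to a weighting of its members' utilities. There are exponentially many coalitions, and we show that their weightings can be forced to solve an exponentially large system of polynomial equations.

Section 6 treats two problems left open in [5]. If coalitions maximize their total utility, implementability is coNP-complete already for two actions, but it has a pseudo-polynomial algorithm for any fixed number of actions. If senders have private signals and no separability assumption is made, it is $\mathsf{succ}\exists\mathbb R$-hard already for two actions.

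### 1.1 Related Work

The closest work is [5], which follows the two-sender analysis in [4]. We take from it the model and the idea of asking which states could have produced a given profile of conflicting reports. We know of no earlier characterization in this model for more than two actions. The resilience notions are due to Abraham, Dolev, Gonen and Halpern [1].

Answering conflicting reports with an action that no possible liar prefers is a classical idea. It appears in multi-sender cheap talk [3, 6] and in two-person implementation [8, 13]. Our positive result combines it with Helly's theorem.

The class $\mathsf{succ}\exists\mathbb R$ was introduced by van der Zander, Bläser and Liśkiewicz [15] and studied further in [7]. Encoding arithmetic by concurrent lines goes back to von Staudt and underlies Mnëv's universality theorem [12]. Copying a real variable with lines that rotate about fixed points resembles the gadgets for the art gallery problem [2]. The additional difficulty here is to address exponentially many variables with polynomially many senders and states.

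## 2 Model

A game has a set $\Omega$ of $m$ states with a full-support prior $p$, a set $A$ of $\ell\ge2$ actions, a set $S$ of $n$ senders, and a receiver $R$. Player $i$ has utility $U_i(\omega,a)$, extended linearly to lotteries $q\in\Delta(A)$. All senders observe the state. An *outcome* is a map $o:\Omega\to\Delta(A)$. Numerical inputs are rational and written in binary.

### 2.1 Game mechanisms

As in [5], we consider mechanisms in which senders are asked to report the state and the receiver is asked to follow the recommendation. Such a mechanism is a map $f:\Omega^n\to\Delta(A)$. A report profile is *pure* if all its entries agree, and $f$ *implements* $o$ if $f(\omega,\dots,\omega)=o(\omega)$ for all $\omega$.

The receiver has no profitable deviation exactly when $o$ is *obedient*:
$$\sum_{\omega}p(\omega)\,o(\omega)(a)\,\big(U_R(\omega,a)-U_R(\omega,a')\big)\ge0\qquad\text{for all }a,a'\in A .$$
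Given $o$, the *gain* of sender $i$ from lottery $q$ in state $\omega$ is
$$g_i(\omega,q)=U_i(\omega,q)-U_i(\omega,o(\omega)).$$

### 2.2 Resilient equilibria

Fix $1\le k\le n$ and put $h=n-k$. A *deviation* consists of a state $\omega$, a nonempty coalition $C$ of at most $k$ senders, and a distribution over the reports of $C$. The other senders report $\omega$.

**Definition 1.** A mechanism implementing an obedient outcome is *$k$-resilient truthful* if no deviation gives every member of the coalition a positive expected gain. It is *strong $k$-resilient truthful* if no deviation gives any member a positive expected gain.

Two conventions are built into this definition. First, gains are evaluated in the state that the coalition has observed, which is how the notion is applied in [5, Lemma 2]. Second, colluding senders can talk to each other, so they may randomize jointly. With two actions, and for strong resilience, a profitable random deviation can always be replaced by a deterministic one. The second convention therefore matters only for $k$-resilience with $\ell\ge3$. Section 6.3 treats independent randomization.

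If $k<n/2$, following the majority report implements every obedient outcome, so the interesting range is $k\ge n/2$.

We use the minimax theorem and the following case of Helly's theorem: finitely many convex subsets of $\Delta(A)$ have a common point if every $\ell$ or fewer of them do.

## 3 Main Results

**Theorem 1.** *For every game and every $k$ there is a system $E$ of at most $(4nm)^\ell$ linear inequalities such that an outcome $o$ is implementable by a strong $k$-resilient truthful mechanism if and only if*

*(a) $o$ satisfies $E$, and*

*(b) $o$ is obedient.*

*The system can be computed in time $(4nm)^\ell$ times a polynomial in the input size. For an implementable $o$, an implementing mechanism can be evaluated at any profile in polynomial time, even if $\ell$ is part of the input.*

Linear programming then gives the following.

**Corollary 1.** *For every fixed $\ell$, the outcome that is best for the receiver, for a given sender, or for social welfare, among those implementable with strong $k$-resilience, can be computed in polynomial time.*

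The exponential dependence on $\ell$ cannot be avoided.

**Proposition 1.** *(a) Whenever $\ell$ divides $m$, there is a game with $n=\ell$ and $k=\ell-1$ in which every linear system in $o$ that describes these outcomes has at least $(m/\ell)^\ell$ inequalities.*

*(b) If $\ell$ is part of the input, deciding implementability with strong $k$-resilience is coNP-complete.*

For the next result, $\mathsf{succ}\exists\mathbb R$ is the class of problems that reduce in polynomial time to deciding an existential sentence over the reals whose syntax tree is described by a Boolean circuit. It satisfies $\mathsf{NEXP}\subseteq\mathsf{succ}\exists\mathbb R\subseteq\mathsf{EXPSPACE}$ [15], and it strictly contains $\exists\mathbb R$, and hence NP [7].

**Theorem 2.** *Deciding whether a given outcome is implementable by a $k$-resilient truthful mechanism is $\mathsf{succ}\exists\mathbb R$-complete. For every fixed $\delta>0$, it remains so with three actions and $k\le(2/3+\delta)n$.*

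**Corollary 2.** *No polynomial-time algorithm produces, for every three-action game and every $k$, a system of inequalities that describes the outcomes implementable with $k$-resilience. This holds even if polynomial inequalities and auxiliary variables are allowed.*

Indeed, such an algorithm would place the problem in $\exists\mathbb R$. Theorem 1 and Proposition 1 are proved in Section 4, and Theorem 2 in Section 5.

## 4 Proof of Theorem 1

Consider first three senders, three actions and states $\omega_1,\omega_2,\omega_3$, with $k=2$. In state $\omega_c$, every sender gets $1$ from action $c$ and $0$ from the others. The profile $(\omega_1,\omega_2,\omega_3)$ could be a lie by two senders in any of the three states. The mediator must therefore give each action $c$ probability at most $o(\omega_c)(c)$, which requires $\sum_c o(\omega_c)(c)\ge1$. This constraint involves three states at once. In general, each profile constrains one lottery, and Helly's theorem limits how many of these constraints must be considered together.

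### 4.1 Theorem 1, general case

**Lemma 1.** *Let $j\le\ell$, let $v_1,\dots,v_j\in\mathbb Q^A$, and let $\omega_1,\dots,\omega_j$ be states. The condition*
$$\text{some }q\in\Delta(A)\text{ satisfies }v_i\cdot q\le v_i\cdot o(\omega_i)\text{ for all }i\le j$$
*is equivalent to at most $4^\ell$ linear inequalities in $o$, computable in time $4^\ell$ times a polynomial.*

*Proof.* By the minimax theorem, the condition holds if and only if
$$\min_a\sum_i\lambda_iv_i(a)\le\sum_i\lambda_i\,v_i\cdot o(\omega_i)$$
for every probability vector $\lambda$. Equivalently, $z\le\sum_i\lambda_i\,v_i\cdot o(\omega_i)$ must hold on the polyhedron
$$Q=\Big\{(\lambda,z):\ \lambda\ge0,\ \sum_i\lambda_i=1,\ z\le\sum_i\lambda_iv_i(a)\text{ for all }a\Big\}.$$
Now $Q$ is the convex hull of its vertices plus the ray along which $z$ decreases, so it suffices to impose the inequality at the vertices. They do not depend on $o$, and each is determined by a subset of the at most $2\ell$ inequalities defining $Q$. ∎

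Call a pair $(i,\omega)$ *active* at a profile $\vec s$ if at least $h$ senders other than $i$ report $\omega$ in $\vec s$. This says precisely that some coalition of at most $k$ senders containing $i$ can produce $\vec s$ in state $\omega$. Hence the senders' part of strong resilience is
$$g_i(\omega,f(\vec s))\le0\quad\text{whenever }(i,\omega)\text{ is active at }\vec s.\tag{1}$$

Suppose first that $k=n$. Every pair is then active at every profile. The pure profiles require $g_i(\omega,o(\omega'))\le0$ for all $i,\omega,\omega'$. These $nm^2$ inequalities also suffice, since the mediator can answer all other profiles with one fixed lottery $o(\omega')$.

Now let $k<n$. At a pure profile $(\omega,\dots,\omega)$ only pairs with state $\omega$ are active, and $o(\omega)$ satisfies (1). At every other profile the mediator is free to choose its lottery. Call a set $J$ of pairs *realizable* if all its pairs are active at one profile. By Helly's theorem, (1) can be met if and only if, for every realizable $J$ with $1\le|J|\le\ell$, some $q$ satisfies $g_i(\omega,q)\le0$ for all $(i,\omega)\in J$. There are at most $(nm)^\ell$ such sets. Applying Lemma 1 to each of them gives $E$.

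It remains to test realizability. Put $J_\omega=\{i:(i,\omega)\in J\}$. For a state $\omega$ occurring in $J$, all its pairs are active if and only if $\omega$ is reported either by at least $h+1$ senders or by at least $h$ senders outside $J_\omega$. Enumerate the at most $2^\ell$ ways of choosing one alternative for each such state. For each choice, finding disjoint sets of reporters is a bipartite matching problem. This gives the stated running time.

Finally, to evaluate the mechanism at a non-pure profile, list the at most $nm$ active pairs and solve the linear system (1) by a fixed deterministic algorithm. ∎

### 4.2 Proof of Proposition 1

Let the receiver be indifferent and let $k=n-1\ge1$. Give each state a set $A_\omega\subseteq A$, and let every sender have utility $1$ on $A_\omega$ and $0$ elsewhere. A state has an active pair exactly when someone reports it. So $o$ is implementable if and only if, for any $n$ or fewer states, some $q$ satisfies $q(A_\omega)\le o(\omega)(A_\omega)$ for all of them.

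For (a), take $n=\ell$. Split the states into $\ell$ equal classes, and put $A_\omega=\{c\}$ for $\omega$ in class $c$. If a set of states misses class $c$, then action $c$ serves as $q$. The remaining conditions are
$$\sum_c o(\omega_c)(c)\ge1\qquad\text{for every choice of one state }\omega_c\text{ from each class }c .$$
Fix one such choice. Consider a fully mixed outcome that gives each state's own action probability $1/\ell$ in the chosen states and $2/3$ in the others. It satisfies the chosen inequality with equality and all others strictly. Hence the $(m/\ell)^\ell$ inequalities define distinct facets.

For (b), take a Set Cover instance [9] with universe $A$, proper subsets $A_\omega$, and budget $n\ge2$. Let $o(\omega)$ be an action outside $A_\omega$. Then $o$ fails to be implementable exactly when at most $n$ of the sets cover $A$. For membership in coNP, note that non-implementability is witnessed by a violated obedience constraint or by a profile at which (1) cannot be met. ∎

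## 5 Proof of Theorem 2

The idea of the reduction is as follows. With three actions, lotteries form a triangle. To deter a coalition in state $\omega$, the mediator chooses a line through $o(\omega)$ and keeps every lottery that the coalition can reach on one side of it. The slope of this line is a real variable, and the set of honest senders is the address of that variable. Three such lines constrain each other when their sets of honest senders are disjoint. We use disjointness to compute with addresses, and the lines to compute with values.

### 5.1 Weights

By the minimax theorem, a coalition $C$ has no profitable deviation in state $\omega$ if and only if there is $\lambda\in\Delta(C)$ such that
$$\sum_{i\in C}\lambda_i\,g_i(\omega,f(\vec s))\le0\quad\text{for every }\vec s\text{ that }C\text{ can produce in }\omega.\tag{2}$$
Thus implementability is an existential sentence in the values of $f$ and the weights. It is a conjunction of exponentially many constraints, each of which has polynomial size and can be computed from its index in polynomial time. This proves membership in $\mathsf{succ}\exists\mathbb R$.

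From now on let $k<n$. A *claim* is a pair $(\omega,H)$ with $H\subseteq S$ and $h\le|H|<n$. It stands for the event that the state is $\omega$ and the coalition is $S\setminus H$. A family of claims is *consistent* if claims with different states have disjoint sets, or equivalently if a single profile can arise under all of them.

**Lemma 2.** *An obedient outcome is implementable with $k$-resilience if and only if each claim $(\omega,H)$ can be assigned a convex combination of the functions $g_i(\omega,\cdot)$, $i\notin H$, so that the functions assigned to any consistent family of at most $\ell$ claims are simultaneously nonpositive at some lottery.*

*Proof.* Necessity follows from (2), using the value of $f$ at a profile that can arise under all claims of the family. Conversely, at each non-pure profile Helly's theorem gives one lottery that works for all claims under which the profile can arise. A pure profile $(\omega,\dots,\omega)$ arises only under claims with state $\omega$, and their functions vanish at $o(\omega)$. So (2) holds. ∎

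Our hard instances have a common form, which we call a *signed game*. There are three actions, the prior is uniform, and the receiver is indifferent. Each sender has a sign, $+$ or $-$. Each state $\omega$ has:

- a set $P_\omega$ of senders, containing both signs;
- two affine functions $g_\omega^+,g_\omega^-$ on $\Delta(A)$ that vanish at $o(\omega)$.

In state $\omega$, the senders in $P_\omega$ have gain $0$, and every other sender has gain $g_\omega^+$ or $g_\omega^-$ according to its sign. These gains are realized by using the same functions as utilities. Call a claim $(\omega,H)$ *live* if $P_\omega\subseteq H$.

**Lemma 3.** *In a signed game, $o$ is implementable with $k$-resilience if and only if each live claim $(\omega,H)$ can be assigned a convex combination of $g_\omega^+$ and $g_\omega^-$ with the following property. For every consistent family of at most three live claims involving at least two states, the assigned functions are simultaneously nonpositive at some lottery.*

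*Proof.* Necessity is immediate from Lemma 2. For sufficiency, give a claim that is not live the zero function, by putting all weight on a member of $P_\omega\setminus H$. If a claim is live and $S\setminus H$ contains both signs, its assigned combination is available. If $S\setminus H$ lacks a sign, then $H$ meets every $P_{\omega'}$. The claim is then inconsistent with all live claims for other states, and we choose any weights. Families whose live claims all have the same state $\omega$ are satisfied at $o(\omega)$. ∎

### 5.2 Equations

We start from the following result of [15]. It is $\mathsf{succ}\exists\mathbb R$-hard to decide whether a system of equations of the forms
$$x=1/8,\qquad x+y=z,\qquad xy=z$$
has a solution with all variables in $[-1/8,1/8]$. The system is given by Boolean circuits that return the indices of the variables in the $j$th equation of each form.

Put $\varepsilon=1/1000$ and
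$$F_{\eta,\kappa}(X,Y,Z)=(2+4\eta)Y-X-Z+(Z-X)(\eta Y+\kappa)+2\kappa .$$
We use the three polynomials $F_{0,0}$, $F_{1,0}$ and $F_{0,-\varepsilon}$. On $[-1/10,1/10]^3$, each is decreasing in $X$ and $Z$ and increasing in $Y$, and all partial derivatives have absolute value between $1/2$ and $7$.

**Lemma 4.** *The following problem is $\mathsf{succ}\exists\mathbb R$-hard. For each of the three polynomials $F$, we are given circuits $C_0,C_1,C_2:\{0,1\}^M\to\{0,1\}^N$. Decide whether there are $X_\alpha\in[-\varepsilon,\varepsilon]$, $\alpha\in\{0,1\}^N$, such that*
$$F(X_{C_0(j)},X_{C_1(j)},X_{C_2(j)})=0\quad\text{for all }F\text{ and all }j\in\{0,1\}^M .$$

*Proof.* We can express the following operations.

- Since $F_{1,0}(X,X,X)=4X$, we can force a variable to be $0$.
- The equation $F_{0,-\varepsilon}(0,Y,0)=0$ forces $Y=\varepsilon$.
- The equation $F_{0,0}(X,Y,Z)=0$ says that $Y$ is the midpoint of $X$ and $Z$. We express $a+b=c$ by requiring $(a,b)$ and $(0,c)$ to have the same midpoint.
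- To express $YV=W$, define $Z=3Y+(W+V)/2$ and $X=Z-V$ by midpoints and sums. Then $F_{1,0}(X,Y,Z)=YV-W$.

Replace each original variable $x$ by $x'=\varepsilon x$. Introduce $2x'$, $4x'$ and $8x'$ as variables, so that the range restriction enforces $|x|\le1/8$. The original equations become $8x'=\varepsilon$, $x'+y'=z'$, and the pair $x'y'=W$, $z'\varepsilon=W$.

In both products we have $|Y|\le\varepsilon/8$, $|V|\le\varepsilon$ and $|W|\le\varepsilon^2/8$, so all auxiliary values lie in $[-\varepsilon,\varepsilon]$. Each variable and equation is replaced by a fixed gadget. The new circuits can therefore be built in polynomial time, repeating equations to fill the index set. ∎

### 5.3 Programs

Assume that the outputs of each circuit are distinct gates and that no gate has a repeated input. Let $d$ be $M+N$ plus the largest number of gates in one of the circuits, and put $D=\{1,\dots,d\}\times\mathbb Z_3$. We view $D$ as $d$ columns of three elements, and identify a *word* $w\in\mathbb Z_3^d$ with the set $\{(i,w_i):1\le i\le d\}$.

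The *step* $w$ is defined on the $d$-element sets $B\subseteq D$ that are disjoint from $w$. It maps $B$ to $D\setminus(w\cup B)$.

A *program* is a directed graph with layers $0,\dots,L$, a single source in layer $0$, and a single sink in layer $L$. Each edge goes from one layer to the next and is labeled by a word. We say that $B$ *leads to $B'$ at $v$* if the steps along some path from the source to $v$ carry $B$ to $B'$.

Let $\langle\alpha\rangle$ be the word with $\alpha$ in the first $N$ columns and zeros elsewhere. Let $[j]_0$ be the word with $j$ in the next $M$ columns and zeros elsewhere, and obtain $[j]_c$ by adding $c$ to every symbol. Then
$$[j]_0,\ [j']_1,\ [j'']_2\ \text{ are pairwise disjoint}\iff j=j'=j''.\tag{3}$$
Indeed, for bits $a,a',a''$, the symbols $a$, $a'+1$, $a''+2$ are distinct exactly when $a\le a'\le a''\le a$.

**Lemma 5.** *For each of our circuits $C$ and each $c\in\{0,1,2\}$, we can construct in polynomial time a program in which $B$ leads to $B'$ at the sink if and only if $B=\langle C(j)\rangle$ and $B'=[j]_c$ for some $j$. It has no parallel edges, and its length $L\ge4$ is odd exactly when $c=1$.*

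*Proof.* An *instruction* is specified by a word $\beta$, a set $I$ of columns, and symbols $a_i,b_i$ for $i\in I$. Choose $z_i\notin\{a_i,b_i\}$. The instruction is a path of four steps whose $i$th symbols are
$$z_i,\ a_i,\ b_i,\ z_i\quad(i\in I),\qquad\qquad\beta_i,\ \beta_i,\ \beta_i,\ \beta_i\quad(i\notin I).$$
Steps act on each column separately, and two consecutive steps preserve the number of elements in each column.

For $i\notin I$, the instruction requires $(i,\beta_i)\notin B$ and leaves the column unchanged. For $i\in I$, its first two steps require $(i,a_i)\in B$. If this is the only element of $B$ in column $i$, then all four steps are defined on that column and replace it by $(i,b_i)$. We write this as $a_i\to b_i$.

A *stage* consists of several instructions in parallel, sharing only their endpoints. Assign the output gates of $C$ to the first $N$ columns, its inputs to the next $M$, and its other gates to further columns. Concatenate the following stages, with $\beta=(2,\dots,2)$ in the first three groups.

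1. For each column after the first $N$, offer $0\to0$ and $0\to1$.
2. For each gate, offer one instruction per row of its truth table. It tests the columns of the gate and its inputs against that row, leaving them unchanged.
3. For each column other than the $M$ input columns, offer $0\to0$ and $1\to0$.
4. For each column in turn, offer $a\to a+c$ for $a\in\{0,1\}$. Here $\beta_i=2+c$ in the columns already treated and $\beta_i=2$ in the rest.

If $c=1$, use $a\to(1-a)+c$ in group 4 instead, and append one step with the constant word $2+c$. This step turns $(1-a)+c$ into $a+c$.

On every path to the sink, each column belongs to $I$ in some instruction. A set $B$ that reaches the sink therefore meets every column. Since $|B|=d$, it is a word. On words, the four groups guess an input $j$ and the values of the inner gates, verify that the first $N$ columns hold $C(j)$, erase everything except $j$, and shift by $c$. ∎

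### 5.4 The game

For each polynomial $F$, each $\sigma\in\{-1,1\}$ and each $c\in\{0,1,2\}$, take a copy of the program for $C_c$ and $c$. Its *direction* is $\tau=\sigma$ if $c\ne1$, and $\tau=-\sigma$ if $c=1$.

Merge the sources of these eighteen programs into one vertex $\rho$. For each $(F,\sigma)$, join the three sinks in a triangle. Call the resulting graph $G$. Ignoring orientations, these six are its only triangles. The game has one state for every vertex of $G$ and one for every program edge.

**Senders.** For each pair of distinct non-adjacent vertices $u,v$, create a sender and put it in two sets $T_u$ and $T_v$. Add private senders to each $T_v$, at least one of each sign, until all these sets have a common size $K$. All other signs are arbitrary. Thus $T_u\cap T_v=\emptyset$ exactly when $u$ and $v$ are adjacent. Put
$$T=\bigcup_vT_v,\qquad S=T\sqcup D,\qquad h=K+d,\qquad k=|S|-h.$$
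For a vertex $v$, and for a program edge $e=(u,v)$ with label $w$, set
$$P_v=T_v,\qquad P_e=w\cup\big(T\setminus(T_u\cup T_v)\big).$$
Since $G$ has a triangle, $|T|\ge3K$, and so $|P_e|\ge h$.

The set $P_e$ contains the private senders of every vertex other than $u$ and $v$. Hence it meets $P_\omega$ for every state $\omega\notin\{u,v\}$. A consistent family of at most three live claims involving at least two states is therefore of one of the following kinds.

- **Pair.** It involves exactly two states, which are adjacent vertices, or an edge and one of its endpoints.
- **Triangle.** It has one claim for each sink of a triangle.
- **Edge.** It has one claim for each of $u$, $v$ and $e=(u,v)$.

In the last case, the sets for $u$ and $v$ are disjoint, have size at least $h$, and lie in $S\setminus P_e$, which has size $2h$. So they are $T_u\cup B$ and $T_v\cup B'$, where the step $w$ maps $B$ to $B'$. Conversely, whenever $w$ maps $B$ to $B'$, the claims $(u,T_u\cup B)$, $(v,T_v\cup B')$ and $(e,P_e)$ are live and consistent.

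**Gains.** Let $L^*$ be the largest length of a program. Identify $\Delta(A)$ with a triangle in the $(x,y)$-plane that has rational vertices and contains the rectangle $[-3,3]\times[-20L^*,20L^*]$.

Each vertex $v$ has a *base line* $y=\Lambda_v(x)$. Put $\Lambda_\rho=0$. The sinks for $(F_{\eta,\kappa},\sigma)$ with $c=0,1,2$ have base lines
$$-(x-\sigma),\qquad\sigma\kappa,\qquad x-\sigma,$$
respectively.

Within a program of length $L$ and direction $\tau$, put $x_r=(-1)^{r-1}\tau$. Then $x_L=-\sigma$ and $x_{L+1}=\sigma$. Put $y_0=y_1=0$ and $y_r=4r$ for $2\le r\le L-1$. Let $y_L$ and $y_{L+1}$ be the values of the sink's base line at $x_L$ and $x_{L+1}$; both have absolute value at most $2$. The base line of layer $r$ passes through $(x_r,y_r)$ and $(x_{r+1},y_{r+1})$. Thus the base lines of layers $r-1$ and $r$ cross at $x=x_r$, and their slopes differ by $|y_{r+1}-y_{r-1}|/2\ge1$.

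Put $\phi_v(x)=x$, except at the sinks with $c=1$, where $\phi_v(x)=x+\eta(x+\sigma)$. Call a vertex *lower* if its layer is even and *upper* if it is odd. Define
$$g_v^t(x,y)=\begin{cases}\Lambda_v(x)+t\phi_v(x)-y&\text{if }v\text{ is lower},\\ y-\Lambda_v(x)-t\phi_v(x)&\text{if }v\text{ is upper}.\end{cases}$$
The parameter $t$ ranges over $[-\varepsilon,\varepsilon]$ for $v=\rho$, and over $[-1/10,1/10]$ otherwise. Let $g_v^+$ and $g_v^-$ be the functions for the two extreme values of $t$, so that their convex combinations are exactly the $g_v^t$. Let $o(v)$ be the point of the base line at which $\phi_v=0$.

For an edge $e$ entering layer $r$, put $o(e)=(x_r,0)$ and let $g_e^+=g_e^-=g_e$, where $g_e$ is $x-x_r$ or $x_r-x$. Choose it so that $g_e\le0$ on the side where the base line of the lower endpoint lies above that of the upper endpoint.

Call a collection of functions *compatible* if they are simultaneously nonpositive at some lottery.

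**Lemma 6.** *(a) For an edge $e=(u,v)$ in a program of direction $\tau$, the functions $g_u^t,g_v^{t'},g_e$ are compatible if and only if $\tau t\le\tau t'$.*

*(b) For the sinks $v_0,v_1,v_2$ of $(F,\sigma)$, the functions $g_{v_0}^X,g_{v_1}^Y,g_{v_2}^Z$ are compatible if and only if $\sigma F(X,Y,Z)\ge0$.*

*(c) For the two states of a Pair family, all their functions together are compatible.*

*Proof.* All the points used below lie in the rectangle.

(a) The parameters change the difference of the two slopes by at most $3/10$. So the height of the lower vertex's line minus that of the upper vertex's line increases as we move from $x_r$ into $\{g_e\le0\}$. Compatibility is therefore equivalent to this difference being nonpositive at $x_r$. Since $\phi_u(x_r)=\phi_v(x_r)=x_r$, the condition is $x_rt_{\rm lower}\le x_rt_{\rm upper}$. For either parity of $r$, this reads $\tau t\le\tau t'$.

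(b) The two lower lines have slopes $-1+X$ and $1+Z$, and the slope $(1+\eta)Y$ of the upper line lies strictly between them. So the three half-planes meet exactly when the crossing point of the lower lines is on or below the upper line. That point is
$$\Big(\sigma+\frac{\sigma(X-Z)}{2+Z-X},\ \frac{\sigma(X+Z)}{2+Z-X}\Big).$$
The upper line is $y=\sigma\kappa+Y\big(x+\eta(x+\sigma)\big)$. Substituting, its height above the crossing point is $\sigma F_{\eta,\kappa}(X,Y,Z)/(2+Z-X)$, and the denominator is positive.

(c) For a lower and an upper vertex, move a distance $2$ from $x_r$ (from $\sigma$, for two sinks) in the direction in which the upper base line is higher. There $|x|\le3$ and the gap between the base lines is at least $2-\varepsilon$. The two parameter terms total at most $(3+7)/10=1$, so one value of $y$ works for all parameters. For two lower sinks, take $(\sigma,1)$. For an edge and an endpoint $v$, take $x=x_r$ and $y=\Lambda_v(x_r)\pm1$, on the appropriate side. ∎

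### 5.5 Correctness

In view of Lemma 3, an assignment amounts to a parameter $t(v,H)$ for every live claim whose state is a vertex.

**Implementability gives a solution.** Take an assignment as in Lemma 3 and put $X_\alpha=t(\rho,T_\rho\cup\langle\alpha\rangle)$. Fix $F$, $j$ and $\sigma$. Write $X,Y,Z$ for the values of the three variables in the $j$th equation of type $F$.

In the program for $(F,\sigma,c)$, some path carries $\langle C_c(j)\rangle$ to $[j]_c$. Each of its steps gives an Edge family, so $\tau t$ does not decrease along it. The parameters $t_c=t(v_c,T_{v_c}\cup[j]_c)$ at the sinks therefore satisfy
$$\sigma t_0\ge\sigma X,\qquad\sigma t_1\le\sigma Y,\qquad\sigma t_2\ge\sigma Z.$$
By (3), these three claims form a Triangle family. The monotonicity of $F$ and Lemma 6(b) give
$$\sigma F(X,Y,Z)\ge\sigma F(t_0,t_1,t_2)\ge0 .$$
This holds for both values of $\sigma$, so $F(X,Y,Z)=0$.

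**A solution gives implementability.** Put $t(\rho,T_\rho\cup\langle\alpha\rangle)=X_\alpha$, and give all other live claims at $\rho$ the parameter $0$.

Let $v\neq\rho$ lie in a program of direction $\tau$. Call $(v,H)$ *reached* if $H=T_v\cup B'$ and some $B$ leads to $B'$ at $v$. In that case define
$$\tau\,t(v,H)=\max\{\tau\,t(\rho,T_\rho\cup B):B\text{ leads to }B'\text{ at }v\}.$$
For all other live claims at $v$, put $\tau\,t(v,H)=-1/10$.

Pair families are compatible by Lemma 6(c).

Consider an Edge family for $e=(u,v)$. If $u=\rho$ or the claim at $u$ is reached, then the claim at $v$ is reached, and its maximum includes every value that contributes at $u$. Otherwise, $\tau t$ has its smallest possible value at $u$. In both cases Lemma 6(a) applies.

Finally, consider a Triangle family. If all three claims are reached, then by Lemma 5 and (3) they contain $[j]_0$, $[j]_1$ and $[j]_2$ for a single $j$. Their parameters are the values $X_{C_c(j)}$, so $F=0$.

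If some claim is not reached, change the arguments of $F$ from $(0,0,0)$ to the three parameters, one at a time. Initially $|F|\le2\varepsilon$. An unreached claim increases $\sigma F$ by at least $1/20$, and a reached claim changes it by at most $7\varepsilon$. Hence $\sigma F\ge1/20-16\varepsilon>0$. By Lemmas 6(b) and 3, the outcome is implementable.

**The size of coalitions.** The graph $G$ has a proper $3$-coloring: color the root and the triangles first, and then color each program by layers. Add three blocks of $b$ new senders, and include in each $T_v$ the block for the color of $v$. This increases $K$ and $h$ by $b$ and $n$ by $3b$, and it preserves every property used above. For fixed $\delta$, a polynomially large $b$ gives $k\le(2/3+\delta)n$. This completes the proof of Theorem 2. ∎

## 6 Extended Model and Generalization of Main Results

### 6.1 Private signals

In the extended model of [5], each sender observes a private signal, and utilities depend on the signal profile. The results there assume *$k$-separability*, meaning that a sender's preferred action does not depend on its coalition. The authors ask whether efficient algorithms exist without this assumption.

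We consider the setting that motivates the question. A coalition shares its members' signals, and it deviates if every member gains in expectation conditional on those signals. The input lists the support of the prior and the utilities on it.

**Theorem 3.** *In the extended model with two actions, deciding implementability with $k$-resilience is $\mathsf{succ}\exists\mathbb R$-hard. In particular, it has no polynomial-time algorithm.*

*Proof.* The reduction in Section 5 works unchanged with the rectangle in place of the triangle, since Helly's theorem applies in the plane. Identify the rectangle affinely with $[0,1]^2$.

Let every original sender observe $\omega$. Add a sender who is always indifferent and who alone observes an independent fair coin $z\in\{1,2\}$. The receiver is indifferent. For each profile of the original senders, a mechanism specifies a point $(q_1,q_2)\in[0,1]^2$, where $q_z$ is the probability of action $1$ when the new sender reports $z$. Outcomes are identified with points in the same way.

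If sender $i$'s gain in state $\omega$ is to be $\gamma_0+\gamma_1q_1+\gamma_2q_2$, put $U_i(\omega,z,0)=0$ and $U_i(\omega,z,1)=2\gamma_z$. A coalition containing the new sender never benefits all its members. Any other coalition knows $\omega$ but not $z$, and has exactly the gains of Section 5. The two implementation problems therefore coincide. ∎

### 6.2 Coalitions that maximize their total utility

Another question in [5] concerns mechanisms in which no deviation increases the sum of the members' utilities. Call this *$k$-sum-resilience*.

**Theorem 4.** *Let $k<n$.*

*(a) For fixed $\ell$ and integer sender utilities of absolute value at most $W$, a linear system describing the outcomes implementable with $k$-sum-resilience can be computed in time polynomial in $W$ and the input size.*

*(b) With utilities in binary, deciding implementability is coNP-complete, even for two actions and two states.*

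*Proof.* This notion is (2) with uniform weights. So Lemma 2 holds with the function $\sum_{i\notin H}g_i(\omega,\cdot)$ assigned to each claim $(\omega,H)$. A consistent family of at most $\ell$ claims that violates the lemma can be checked by linear programming, which gives membership in coNP.

(a) Fix states $\omega_1,\dots,\omega_\ell$, allowing repetitions. Process the senders one at a time, deciding to which of the sets $H_1,\dots,H_\ell$ each belongs. Consistency only requires that no sender join two sets with different states. Record the sizes $|H_j|$ and the vectors $\sum_{i\notin H_j}U_i(\omega_j,\cdot)$. There are at most $(n+1)^\ell(2nW+1)^{\ell^2}$ records, so dynamic programming finds all attainable ones. Apply Lemma 1 to each record with $h\le|H_j|<n$ for all $j$, and add obedience.

(b) Take a Partition instance [9] of positive integers $c_1,\dots,c_r$ with sum $2Q$. Let $n=r+2$ and $k=n-1$, and let the receiver be indifferent. The outcome prescribes action $0$ in state $\omega$ and action $1$ in state $\omega'$. The gains from switching to the other action, in these two states, are
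$$(-c_i,-c_i)\ \text{ for }i\le r,\qquad(Q+\tfrac12,\,-Q-1)\ \text{ for }r+1,\qquad(-Q-1,\,Q+\tfrac12)\ \text{ for }r+2 .$$
The outcome fails to be implementable exactly when there are two coalitions covering $S$, one with positive total gain in $\omega$ and the other in $\omega'$. Each must contain its own special sender, omit the other one, and contain numbers $c_i$ totaling at most $Q$. Such coalitions exist exactly when the numbers can be split evenly. ∎

### 6.3 Smaller coalitions and independent randomization

The next result shows that three actions remain hard for coalitions just above the threshold $n/2$, and also for coalitions without shared randomness.

**Proposition 2.** *With three actions, deciding implementability with $k$-resilience is NP-hard*

*(a) when $k\le(1/2+\delta)n$, for any fixed $\delta>0$;*

*(b) when the members of a coalition must randomize independently.*

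*Proof.* Both parts use signed games. For the graph in question, the sets $T_v$ and $T$ are built as in Section 5.4.

(a) Extending a partial coloring of a bipartite graph to a proper coloring with colors $0,1,2$ is NP-complete [10]. Take one state per vertex. Add a block of $b$ senders for each side of the graph, let $P_v$ be $T_v$ together with the block of its side, and put $h=b$. A polynomially large $b$ gives $k\le(1/2+\delta)n$.

On the two sides of the graph, use the functions
$$(4+t)q_1+(4-t)q_2-q_0\qquad\text{and}\qquad q_0-(3+t)q_1-(3-t)q_2 ,$$
with outcomes $(q_0,q_1,q_2)=(8,1,1)/10$ and $(6,1,1)/8$, respectively. The parameter $t$ ranges over $[0,2]$, except that at a precolored vertex it equals the given color.

Two functions from opposite sides, with parameters $t$ and $t'$, are compatible exactly when
$$(1+t-t')q_1+(1-t+t')q_2\le0$$
has a nonzero nonnegative solution, that is, when $|t-t'|\ge1$. A consistent family of live claims with more than one state involves just the two ends of an edge. By Lemma 3, a proper coloring therefore gives an implementation. Conversely, an implementation gives the proper coloring $v\mapsto\lfloor t(v,P_v)\rfloor$.

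(b) Two-coloring a $3$-uniform hypergraph with no monochromatic triple is NP-complete [11]. Form a graph with one vertex for each element and a triangle for each triple. Join each triangle vertex to the element it represents.

Identify $\Delta(A)$ with a triangle containing $[-4,4]^2$. Give element vertices the function $\psi=y-2x$. Give the three vertices of each triangle the functions $\psi=y+x$, $\psi=-2y$ and $\psi=y-x$, whose sum is zero. Put $k=n-1$ and use the following states.

- Each vertex $v$ has $P_v=T_v$ and $g_v^\pm=(x+2)/10\pm\psi_v$. Its outcome is the point with $x=-2$ and $\psi_v=0$.
- Each edge $uv$ between an element and a triangle has two states. Both have $P=T\setminus(T_u\cup T_v)$ and outcome $(0,0)$. The gains are $\psi_u-\psi_v$ in one and $\psi_v-\psi_u$ in the other, for senders of either sign.
- One further state $\varphi$ has gain $-1-x$ and outcome $(-1,0)$. Its set $P_\varphi$ consists of two new senders of opposite signs.

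Suppose that a mechanism implements $o$ and resists independent deviations. Fix a vertex $v$, and consider the profiles in which $T_v$ reports $v$ and $P_\varphi$ reports $\varphi$. At each of them, resilience in state $\varphi$ forces $x\ge-1$. Resilience in state $v$ then forces $|\psi_v|\ge(x+2)/10>0$.

If two such profiles differed in one report and gave opposite signs of $\psi_v$, that single sender could randomize so that $\psi_v=0$ in expectation. Every member of $S\setminus T_v$ would then gain in state $v$. These profiles are connected by single changes, so the sign of $\psi_v$ is the same at all of them. Use it as the color of $v$.

Now consider profiles in which the sets $P$ for $u$, $v$, $\varphi$ and one state of the edge $uv$ all report their own states. The two edge states together show that $u$ and $v$ have the same color. Similarly, a profile for $\varphi$ and the three vertices of a triangle shows that the triangle is not monochromatic, since its three functions sum to zero.

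Conversely, take a valid coloring by signs $\chi_v$, with triangle vertices inheriting the color of their element. Assign $(x+2)/10-\chi_v\psi_v$ to every live claim at $v$. Apart from $\varphi$, the states of a consistent family of live claims lie in one triangle, or in one edge together with one of its two states.

For an edge, use the point where $\psi_u=\psi_v=\chi_v/2$. For a triangle, use the point where the three values of $\psi$ are a permutation of $\pm(1,-\tfrac12,-\tfrac12)$ with the prescribed signs. These points satisfy $|x|,|y|\le3/4$, so they meet all the required inequalities, including $x\ge-1$. By Lemma 3, $o$ is implementable even against joint randomization. ∎

## 7 Conclusion

The two notions of resilience, which have equally simple characterizations for two actions, separate as soon as there is a third. Strong resilience has a polynomial-size linear description for every fixed number of actions. For $k$-resilience no efficient description exists, and implementability is $\mathsf{succ}\exists\mathbb R$-complete.

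Some questions remain open. For three actions we prove only NP-hardness when $k/n$ is close to $1/2$, or when coalitions randomize independently, and we do not know the exact complexity in these cases. Theorem 2 concerns the implementability of a given outcome, and it does not determine the complexity of finding the receiver's best $k$-resilient outcome. We have also not addressed the question in [5] about asynchronous communication.
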